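\documentclass[10pt]{article}
\usepackage{theorem}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\theorembodyfont{\rmfamily}
\newtheorem{remark}{Remark}

\newenvironment{definition}
{\smallskip\noindent{\bf Definition\/}:}{\smallskip\par}

\newenvironment{proof}
{\noindent{\em Proof\/}.}{{ $\Box$}\smallskip\par}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\eps}{\varepsilon}

\title{Regular pairs, reciprocity, and the Frobenius number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
M.~Pizzato, T.~Sano, and L.~Tasin conjectured that the Frobenius number of the weights of a regular
pair is at most the amplitude $\delta$ of the pair. We prove the bound
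$O(\delta\log\delta\log\log\delta)$ with a constant which does not depend on the dimension or the
codimension. We prove the conjectured bound itself for three classes of pairs of arbitrary
codimension, in each of which there may be degrees outside the semigroup generated by the weights.
In these cases we show more: the semigroup has at most $(\delta+1)/2$ gaps. We do not settle the
conjecture in general.
\end{abstract}

\section*{Introduction}
The degrees $d_1, \ldots , d_c$ of a smooth well formed complete intersection in the weighted
projective space $\PP(a_0, \ldots , a_n)$ satisfy an arithmetic condition: every integer $k>1$
divides at least as many degrees as weights. A pair of tuples $(d;a)$ with this property is called
regular. Its amplitude is the number
$$\delta = \sum_{j=1}^c d_j - \sum_{i=0}^n a_i.$$
Assume that $c \leq n$ and that no weight is equal to $1$. Let $S$ be the semigroup generated by the
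weights and let $F$ be its Frobenius number, i.e.\ the largest integer which is not in $S$. In their
work on effective non-vanishing, M.~Pizzato, T.~Sano, and L.~Tasin \cite{PST} conjectured that
\begin{equation} \label{PSTconj}
F \leq \delta.
\end{equation}

C.~Jiang and P.~Yu \cite{JY} treated effective non-vanishing in codimension two, and A.~Passantino
\cite{Pa} proved (\ref{PSTconj}) for $c \leq 3$. It was recently shown in
\cite[Proposition~3.2]{EN} that every integer greater than $\delta$ belongs to the semigroup
generated by the weights {\em and the degrees}. This gives (\ref{PSTconj}) if all the degrees lie in
$S$. The difficulty which remains comes from the degrees outside $S$.

Here we give a partial solution. We estimate the number $g$ of gaps of $S$. One always has
$F \leq 2g-1$, with equality only for symmetric semigroups, so the inequality
\begin{equation} \label{Genus}
2g-1 \leq \delta
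\end{equation}
is stronger than (\ref{PSTconj}).

We first use the cyclotomic factors of the Poincar\'e series of the pair. We show that
$$2g = O(\delta \log \delta \log\log \delta)$$
for all regular pairs as above, with an absolute constant. Thus the conjecture is true up to a
logarithmic factor, uniformly in $c$ and $n$. The same method gives (\ref{Genus}) if each degree has
at most two distinct prime divisors.

Then we consider the reciprocity between the expansions of a Poincar\'e series at zero and at
infinity. We omit some degrees from the series and obtain a quasi-polynomial which has many zeros if
$S$ has many gaps. On the other hand, the number of its zeros can be bounded by the sum of the
omitted degrees in two situations. In this way we prove (\ref{Genus}) if $n-c$ is even and either
the degrees outside $S$ are equal to each other, or all but two of the degrees are the degrees of a
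regular sequence. For $c=4$ and $n$ even, this leaves only the pairs for which exactly one degree
lies in $S$.

The general case of (\ref{PSTconj}) remains open.

\section{Regular pairs}
Let $\NN$ be the set of non-negative integers. A {\em numerical semigroup} is a submonoid
$T \subset \NN$ with finite complement. The elements of $\NN \setminus T$ are called the {\em gaps} of
$T$. We denote their number by $g(T)$.

\begin{definition}
Let $(d;a)=(d_1, \ldots , d_c; a_0, \ldots , a_n)$ be a pair of tuples of positive integers, called
the {\em degrees} and the {\em weights} respectively. The pair is called {\em regular} if
$$m_k := \# \{ j \, : \, k \vert d_j \} - \# \{ i \, : \, k \vert a_i \} \geq 0
\quad \mbox{for all } k>1.$$
\end{definition}

Throughout the paper $(d;a)$ is a regular pair with $c \leq n$ and $a_i>1$ for all $i$. We put
$$r := n+1-c \geq 1.$$
Since there are more weights than degrees, the weights have no common divisor greater than $1$.
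Hence they generate a numerical semigroup $S \neq \NN$. Let $g=g(S)$ and let $F$ be the largest gap
of $S$. For $0 \leq s \leq F$, one of the numbers $s$ and $F-s$ is a gap. Therefore $F \leq 2g-1$.

Let $\Phi_k$ be the $k$-th cyclotomic polynomial. The {\em Poincar\'e series} of the pair is
\begin{equation} \label{Poincare}
U(t) := \frac{\prod_{j=1}^c (1-t^{d_j})}{\prod_{i=0}^n (1-t^{a_i})} = \frac{P(t)}{(1-t)^r},
\qquad P(t) := \prod_{k>1} \Phi_k(t)^{m_k}.
\end{equation}
By regularity, $P$ is a polynomial. It has degree $\delta+r$ and satisfies $P(0)=1$ and $P(1)>0$.
We denote by $\mu$ the M\"obius function and by $\varphi$ the Euler function.

\begin{lemma} \label{LemDeg}
We have $\delta \geq r$, and hence $\deg P \leq 2\delta$.
\end{lemma}

\begin{proof}
Since no weight is equal to $1$, the coefficient of $t$ in $U(t)$ is not positive. By
(\ref{Poincare}) it is equal to $r - \sum_{k>1} m_k \mu(k)$. Thus $P$ has at least $r$ factors
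$\Phi_k$ with $\mu(k)=1$, counted with multiplicity. Each of them has degree at least $2$. Hence
$\delta + r \geq 2r$.
\end{proof}

\section{Cyclotomic factors}
We shall pass from $S$ to $\NN$ by successively adjoining greatest common divisors. This way of
estimating a Frobenius number goes back to A.~Brauer \cite{Br}. The factors of $P$ will tell us
which divisors to adjoin.

\begin{lemma} \label{LemAdjoin}
Let $T$ be a numerical semigroup, let $x, x' \in T$ be positive, and let $b= \gcd(x,x')$. Then
$$2g(T) - 2g(T+b\NN) \leq \frac{(x-b)(x'-b)}{b}.$$
\end{lemma}

\begin{proof}
Fix a residue class modulo $b$ and let $w$ be the smallest element of $T$ in this class. The
semigroup $T+b\NN$ meets the class in $w+b\NN$, and $T$ contains $w+x\NN+x'\NN$. By Sylvester's
formula for the number of gaps of a semigroup with two generators, these two sets differ by
$\frac{1}{2}(x/b-1)(x'/b-1)$ elements. Summing over the $b$ classes we get the claim.
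\end{proof}

A product $Q$ of polynomials $\Phi_k$ with $k>1$ can be written in a unique way as a finite product
$$Q(t) = \prod_{j \geq 1} (1-t^j)^{\eps_j}, \quad \eps_j \in \ZZ.$$
For a numerical semigroup $T$ we define
$$\nu_T(Q) := \sum_{j \not\in T} \eps_j.$$
This number is additive with respect to products.

\begin{lemma} \label{LemNu}
If $S \subset T \neq \NN$, then $\nu_T(P) \geq r$.
\end{lemma}

\begin{proof}
We have $P(t)=(1-t)^r \prod_j(1-t^{d_j}) \prod_i (1-t^{a_i})^{-1}$. The weights belong to $T$ and
$1$ does not.
\end{proof}

\begin{theorem} \label{ThmTwo}
Suppose that each degree has at most two distinct prime divisors. Then $2g-1 \leq \delta$.
\end{theorem}

\begin{proof}
If $m_k>0$, then $k$ divides a degree. Hence each irreducible factor of $P$ has one of the forms
$$\Phi_p(t^b) = \frac{1-t^{pb}}{1-t^b}, \qquad
\Phi_{pq}(t^b) = \frac{(1-t^b)(1-t^{pqb})}{(1-t^{pb})(1-t^{qb})},$$
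where $p$ and $q$ are distinct primes.

Let $S \subset T \neq \NN$. By Lemma~\ref{LemNu}, one of these factors has $\nu_T>0$. Since $T$
contains the multiples of its elements, this factor must be of the second form, with
$pb, qb \in T$ and $b \not\in T$. We replace $T$ by $T+b\NN$. By Lemma~\ref{LemAdjoin}, the number
$2g(T)$ drops by at most $b(p-1)(q-1)$, which is the degree of the factor.

We start with $T=S$ and repeat this step until $T=\NN$. No factor is used twice, because $b$ belongs
to $T$ after its first use. The exponent of $1-t$ in $P$ is at least $r$, so $P$ has at least $r$
factors of the second form with $b=1$, counted with multiplicity. Only one of them is used, and the
others have degree at least $2$. Therefore
$$\delta + r = \deg P \geq 2g + 2(r-1).$$
Since $r \geq 1$, the claim follows.
\end{proof}

In general a factor may have to be used several times. Let $\Omega(k)$ denote the number of prime
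divisors of $k$, counted with multiplicity.

\begin{theorem} \label{ThmLog}
We have
$$2g \leq \sum_{k : \, m_k>0} (\Omega(k)-1)\, k .$$
In particular, there is an absolute constant $C$ such that for $\delta \geq 3$
$$F < 2g \leq C \, \delta \log \delta \log\log \delta.$$
\end{theorem}

\begin{proof}
Let $S \subset T \neq \NN$. For $k>1$ let $D_k(T)$ be the set of divisors of $k$ which belong to
$T$, ordered by divisibility. Since $\sum_{j \vert k} \mu(k/j)=0$, we have
$$\nu_T(\Phi_k) = - \sum_{j \in D_k(T)} \mu(k/j).$$
If $D_k(T)$ is empty, the sum is $0$. If it has only one minimal element $x$, then it consists of all
$j$ with $x \vert j$ and $j \vert k$, and the sum is $0$ or $1$. In both cases
$\nu_T(\Phi_k) \leq 0$. By Lemma~\ref{LemNu} there is therefore a $k$ with $m_k>0$ such that
$D_k(T)$ has at least two minimal elements.

We choose two distinct minimal elements $x$, $x'$ and replace $T$ by $T+b\NN$, where
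$b=\gcd(x,x')$. If $k$ has been used before, then we choose $x$ to be a divisor of the element which
was adjoined at its last use. This is possible because that element lies in $D_k(T)$. The number $b$
is a proper divisor of $x$, so $b \not\in T$. By Lemma~\ref{LemAdjoin}, $2g(T)$ drops by less than
$xx'/b \leq k$.

We start with $T=S$ and continue until $T=\NN$. The elements adjoined for a fixed $k$ form a chain in
which each one is a proper divisor of the preceding one. The first one is a proper divisor of a
proper divisor of $k$. Hence $k$ is used at most $\Omega(k)-1$ times. This proves the first
inequality.

By Lemma~\ref{LemDeg}, the sum of the numbers $\varphi(k)$ with $m_k>0$ is at most $2\delta$. Hence
$$2g \leq 2 \delta \max_{m_k>0} \frac{\Omega(k)\, k}{\varphi(k)}.$$
These $k$ satisfy $k \leq 2\varphi(k)^2 \leq 8 \delta^2$. The second inequality now follows from
$\Omega(k) \leq \log_2 k$ and from $k/\varphi(k) = O(\log\log k)$ for $k \to \infty$
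\cite[Theorem~328]{HW}.
\end{proof}

\section{Reciprocity}
Let $J \subset \{1, \ldots , c\}$. We consider the series
$$W_J(t) := \frac{\prod_{j \in J}(1-t^{d_j})}{\prod_{i=0}^n (1-t^{a_i})}
= \sum_{s \in \ZZ} w_J(s) t^s,$$
where $w_J(s)=0$ for $s<0$. Let
$$e_J := \sum_{j \in J} d_j - \sum_{i=0}^n a_i, \qquad r_J := n+1- \vert J \vert.$$
We have $W_J(t) = (-1)^{r_J} t^{e_J} W_J(1/t)$. Hence the coefficient of $t^s$ in the expansion of
$W_J$ at infinity is $(-1)^{r_J} w_J(e_J-s)$. For $s \in \ZZ$ we define
\begin{equation} \label{Chi}
\chi_J(s) := w_J(s) - (-1)^{r_J} w_J(e_J-s).
\end{equation}
By the residue theorem,
\begin{equation} \label{Res}
\chi_J(s) = - \sum_{\zeta \in \CC^\ast} {\rm Res}_{t=\zeta} \, W_J(t) \, t^{-s} \frac{dt}{t}.
\end{equation}
For $J=\{1, \ldots, c\}$ we have $W_J=U$, and we write $h$ instead of $\chi_J$.

For a function $f$ on $\ZZ$ let $\Delta_b f(s) := f(s)-f(s-b)$. By (\ref{Res}), multiplication of the
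series by $1-t^b$ corresponds to the operator $\Delta_b$. Therefore
\begin{equation} \label{Diff}
\Big( \prod_{j \not\in J} \Delta_{d_j} \Big) \chi_J = h.
\end{equation}

We need the sign of $h$ on the whole line. The positivity of the coefficients of $U$ in degrees
greater than $\delta$ is the key step in \cite{EN}. The following statement is closely related to
the theorem of F.~Rodriguez-Villegas \cite{RV} on the zeros of such Hilbert polynomials. We give a
direct proof.

\begin{lemma} \label{LemSign}
The function $h(s)$ is a polynomial of degree $r-1$ in $y=s-\delta/2$. Its coefficients are
non-negative, and only powers $y^i$ with $i \equiv r-1 \bmod 2$ occur. If $r$ is odd, then $h(s)>0$
for all $s$.
\end{lemma}

\begin{proof}
The only pole of $U$ in $\CC^\ast$ is $t=1$. We substitute $t=(1-u)/(1+u)$. Write
$P(t)=\prod_\zeta (1-\zeta t)$. Then
$$P(t) = (1+u)^{-\delta-r} R(u), \qquad R(u) := \prod_\zeta \big( (1-\zeta) + (1+\zeta)u \big).$$
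A root $\zeta=-1$ contributes the factor $2$ to $R$. A pair of conjugate roots contributes
$\vert 1-\zeta \vert^2 + \vert 1+\zeta \vert^2u^2$. Thus $R$ is a polynomial in $u^2$ with
non-negative coefficients and $R(0)>0$. We have
$$1-t = \frac{2u}{1+u}, \qquad \frac{dt}{t} = - \frac{2\, du}{1-u^2}.$$
It follows from (\ref{Res}) that $h(s)$ is the coefficient of $u^{r-1}$ in
$$2^{1-r} R(u) \, (1-u^2)^{-1-\delta/2} \exp \Big( 2y \Big( u + \frac{u^3}{3} + \frac{u^5}{5}
+ \ldots \Big) \Big).$$
By Lemma~\ref{LemDeg}, $\delta>0$. Hence the factor in front of the exponential is a power series in
$u^2$ all of whose coefficients are positive. The $i$-th term of the exponential series is $y^i$
times a series in $u$ which has order $i$, the parity of $i$, and non-negative coefficients. This
proves the first two assertions. If $r$ is odd, then only even powers of $y$ occur and the constant
term is positive.
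\end{proof}

\begin{proposition} \label{PropZeros}
Suppose that $d_j \in S$ for all $j \in J$. Then the number of zeros of $\chi_J$ in $\ZZ$ is at
least
$$2g-1-\delta + \sum_{j \not\in J} d_j.$$
\end{proposition}

\begin{proof}
Put $e=e_J$. By the assumption, $w_J(s)=0$ for $s \not\in S$. Hence by (\ref{Chi}) the function
$\chi_J$ vanishes outside $S \cup (e-S)$. For large $N$, the interval $[e-N,N]$ contains $2N-e+1$
integers, and each of the sets $S$ and $e-S$ contains $N+1-g$ of them. This leaves at least
$2g-1-e$ integers. Finally, $e=\delta - \sum_{j \not\in J} d_j$.
\end{proof}

\section{Degrees outside the semigroup}
By Proposition~\ref{PropZeros}, the inequality (\ref{Genus}) holds as soon as there is a set $J$ such
that the degrees $d_j$, $j \in J$, lie in $S$ and $\chi_J$ has at most $\sum_{j \not\in J} d_j$ zeros.
We establish this in two cases. For the first one we use a discrete form of Rolle's theorem.

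\begin{lemma} \label{LemRolle}
Let $q \geq 0$ and let $f: \ZZ \to \RR$ satisfy $\Delta_1^q f>0$ everywhere. Then $f$ has at most
$q$ zeros.
\end{lemma}

\begin{proof}
We show by induction on $q$ that there are no integers $x_0< \ldots < x_q$ with
$(-1)^{q-i}f(x_i) \leq 0$ for all $i$. This is clear for $q=0$. Let $q \geq 1$ and suppose that
such integers exist. Then $(-1)^{q-i}(f(x_i)-f(x_{i-1})) \leq 0$ for $i=1, \ldots , q$. Hence there
are integers $y_i$ with $x_{i-1}<y_i \leq x_i$ and $(-1)^{q-i} \Delta_1 f(y_i) \leq 0$. This
contradicts the induction hypothesis for $\Delta_1 f$.
\end{proof}

\begin{theorem} \label{ThmEqual}
Let $n-c$ be even and suppose that the degrees which do not lie in $S$ are equal to each other. Then
$2g-1 \leq \delta$.
\end{theorem}

\begin{proof}
Let $J = \{ j \, : \, d_j \in S \}$. Let $q$ be the number of the other degrees and let $b$ be their
common value (put $b=1$ if $q=0$). Since $r$ is odd, (\ref{Diff}) and Lemma~\ref{LemSign} give
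$\Delta_b^q \chi_J = h>0$. By Lemma~\ref{LemRolle}, $\chi_J$ has at most $q$ zeros in each residue
class modulo $b$, and so at most $qb$ zeros in all. The claim follows from
Proposition~\ref{PropZeros}.
\end{proof}

Lemma~\ref{LemRolle} does not apply to differences with distinct steps. We can deal with two
distinct steps if $\chi_J$ is non-negative. The rectangle inequality in the following proof is the
strict Monge condition known from transportation problems (cf.\ \cite{Ho}). We grade the ring
$\CC[x_0, \ldots , x_n]$ by $\deg x_i = a_i$.

\begin{theorem} \label{ThmRegular}
Let $n-c$ be even and $c \geq 2$. Suppose that, after a permutation of the degrees, there is a
regular sequence of weighted homogeneous polynomials $f_3, \ldots , f_c \in \CC[x_0, \ldots , x_n]$
of degrees $d_3, \ldots , d_c$. Then $2g-1 \leq \delta$.
\end{theorem}

\begin{proof}
Let $J=\{3, \ldots , c\}$ and $\chi=\chi_J$. The polynomials $f_j$ are not zero, so their degrees lie
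in $S$. Moreover, $W_J$ is the Hilbert series of the ring
$\CC[x_0, \ldots , x_n]/(f_3, \ldots , f_c)$, so $w_J \geq 0$. Since $r_J=r+2$ is odd, we get
$$\chi(s) = w_J(s)+w_J(e_J-s) \geq 0 \quad \mbox{for all } s \in \ZZ.$$

Let $s \in \ZZ$ and $m \geq 1$. We sum the equation $\Delta_{d_1}\Delta_{d_2} \chi = h$ over the
points $s-id_1-jd_2$ with $0 \leq i,j<m$. This gives
\begin{eqnarray*}
\lefteqn{\chi(s) + \chi(s-m(d_1+d_2))} \\
& = & \chi(s-md_1) + \chi(s-md_2) + \sum_{i,j=0}^{m-1} h(s-id_1-jd_2).
\end{eqnarray*}
By Lemma~\ref{LemSign} the right-hand side is positive. Therefore $\chi$ has at most one zero in each
residue class modulo $d_1+d_2$. The claim follows from Proposition~\ref{PropZeros}.
\end{proof}

No condition besides regularity of the pair is imposed on $d_1$ and $d_2$. The regular sequence
exists for instance if $d_3, \ldots , d_c$ are multiples of weights with distinct indices, since one
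can then take powers of the variables.

\begin{corollary} \label{CorLow}
The inequality $2g-1 \leq \delta$ holds in the following cases:
\begin{itemize}
\item[{\rm (a)}] $c=3$ and $n$ is odd.
\item[{\rm (b)}] $c=4$, $n$ is even, and at least two of the four degrees lie in $S$.
\end{itemize}
\end{corollary}

\begin{proof}
By regularity, each weight divides a degree. In case (a) we apply Theorem~\ref{ThmRegular} to a power
of a variable.

In case (b) we need two coprime polynomials. If $a_i \vert d_j$ and $a_{i'} \vert d_{j'}$ for some
$i \neq i'$ and $j \neq j'$, then we take powers of $x_i$ and $x_{i'}$. Otherwise all the weights
divide one and the same degree, say $d_4$. By the assumption, another degree, say $d_3$, lies in $S$.
We take for $f_3$ a monomial of degree $d_3$ and put $f_4= \sum_i x_i^{d_4/a_i}$. No variable divides
$f_4$, so $f_3$ and $f_4$ are coprime.
\end{proof}

\begin{remark}
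Consider the regular pair
$$(28, 30, 99, 180, 2002; \ 20, 33, 36, 45, 154, 182)$$
with $c=n=5$. The degrees $28$ and $30$ are gaps of $S$, and neither of them can be removed without
destroying regularity. This pair is not covered by the results of \cite{Pa} and \cite{EN} quoted in
the introduction, nor by Theorems~\ref{ThmTwo} and \ref{ThmEqual}. Theorem~\ref{ThmRegular} applies,
because $99$, $180$, and $2002$ are multiples of $33$, $45$, and $154$ respectively.
\end{remark}

If $n-c$ is odd, then $h$ changes its sign. In this case the method gives weaker bounds.

\begin{proposition} \label{PropOdd}
Let $n-c$ be odd.
\begin{itemize}
\item[{\rm (a)}] If the degrees outside $S$ are equal to each other, then
$2g-1 \leq \delta + \min_i a_i$.
\item[{\rm (b)}] If $d_2, \ldots , d_c$ lie in $S$, then $2g-1 \leq \delta +2$.
\end{itemize}
\end{proposition}

\begin{proof}
For (a) we append the smallest weight to the list of degrees and apply Theorem~\ref{ThmEqual}.

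For (b) let $J=\{2, \ldots , c\}$. Suppose that $s$ and $s'=s-md_1$, $m \geq 1$, are zeros of
$\chi_J$. By (\ref{Diff}),
$$\sum_{i=0}^{m-1} h(s-id_1)=0.$$
By Lemma~\ref{LemSign}, $h$ is an odd and strictly increasing function of $s-\delta/2$. Hence the
centre $(s+s'+d_1)/2$ of this progression is equal to $\delta/2$, i.e.\ $s+s'=e_J$. It follows that a
residue class modulo $d_1$ contains at most two zeros, and that it can contain two only if
$2s \equiv e_J \bmod d_1$. There are at most two such classes. So $\chi_J$ has at most $d_1+2$ zeros,
and we conclude by Proposition~\ref{PropZeros}.
\end{proof}

\end{document}
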